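\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\io}{\iota}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ddt}{{\textstyle\frac{d}{dt}}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

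\title{Higher tangent spaces and the exact sequence of a diffeological bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu showed that a diffeological bundle induces a right exact sequence of internal tangent spaces. They left open whether the map coming from the fiber is injective, and whether it is an induction. We extend their sequence to a long exact sequence of \dfn{higher tangent spaces}, valid for every bundle. We deduce that the map is an induction when the base is filtered, a locally convex manifold, a manifold with corners or the orbit space of a proper action. In general both questions have negative answers, even for a line in a diffeological vector space. We characterize the bases over which the map is always injective, and we determine all of the kernels that occur with a given fiber.
\end{abstract}

\setcounter{tocdepth}{1}
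\maketitle
\tableofcontents

\section{Introduction}

The internal tangent space $T_x(X)$ of a diffeological space was introduced by Hector~\cite{He} and developed by Christensen and Wu~\cite{CW1}. It makes sense for quotients, singular spaces and function spaces alike, and bundles are one of the main tools for computing it. Let $\pi : E \to B$ be a diffeological bundle, let $e \in E$ and $b = \pi(e)$, and let $\io : F \to E$ be the inclusion of the fiber over $b$. By \cite[Theorem~3.3]{CW2}, the sequence
\[
T_e(F) \xrightarrow{\ \io_*\ } T_e(E) \xrightarrow{\ \pi_*\ } T_b(B) \longrightarrow 0
\]
is exact. By \cite[Theorem~4.9]{CW2}, $\io_*$ is injective if both $(E,e)$ and $(B,b)$ are \dfn{filtered}, meaning that their categories of germs of pointed plots are filtered. That paper leaves open whether $\io_*$ is always injective, both for general bundles and for those of the form $G \to G/H$, and whether it is an induction. To our knowledge these questions have not been answered. For a related tangent functor, a condition of this kind appears as a hypothesis in Miyamoto's theorem on Lie algebras of quotient groups~\cite[Theorem~I]{Mi}.

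We prove four main results. The first uses the left derived functors $L_nT$ of the internal tangent space, for which $L_0T = T$.

\begin{thmintro}[Theorem~\ref{th:les}]\label{th:1}
Every diffeological bundle gives a natural long exact sequence
\[
\cdots \to L_1T_e(F) \to L_1T_e(E) \to L_1T_b(B) \xrightarrow{\ \partial\ } T_e(F) \xrightarrow{\ \io_*\ } T_e(E) \xrightarrow{\ \pi_*\ } T_b(B) \to 0 .
\]
\end{thmintro}

The group $L_1T_b(B)$ vanishes for many familiar spaces. In the next statement, tangent spaces carry the dvs diffeology of~\cite{CW1}.

\begin{thmintro}[Theorem~\ref{th:short}]\label{th:2}
Suppose that $B$ is filtered at $b$, a locally convex manifold, a manifold with corners, the orbit space of a proper Lie group action on a manifold, or a finite product of such spaces. Then for every diffeological bundle over $B$, the sequence
\[
0 \to T_e(F) \xrightarrow{\ \io_*\ } T_e(E) \xrightarrow{\ \pi_*\ } T_b(B) \to 0
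\]
is exact, $\io_*$ is an induction and $\pi_*$ is a subduction.
\end{thmintro}

Thus the hypothesis on the total space in \cite[Theorem~4.9]{CW2} is not needed. Moreover, Theorem~\ref{th:2} covers bases such as $C^\infty(S^1,\R)$ and $\R/O(1)$, which are not filtered \cite[Examples~4.17 and~4.7]{CW2}.

The third result says exactly when injectivity fails. It involves an explicit subspace $N_b(B)$ of $L_1T_b(B)$, defined in terms of curves in $B$ (Definition~\ref{de:cancel}).

\begin{thmintro}[Theorems~\ref{th:base} and~\ref{th:fiber}]\label{th:3}\
\begin{enumerate}
\item Fix $(B,b)$. Then $\io_*$ is injective for all bundles over $B$ if and only if $N_b(B) = L_1T_b(B)$. In fact, $\ker \io_*$ is always a quotient of $L_1T_b(B)/N_b(B)$, and there is a principal bundle for which the two are isomorphic.
\item Fix $(F,e)$. The subspaces of $T_e(F)$ which occur as $\ker \io_*$ for some bundle with fiber $F$ are precisely the subspaces of the image of $T_{\id}(\Diff(F)) \to T_e(F)$.
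\end{enumerate}
\end{thmintro}

Finally, both questions have negative answers for groups.

\begin{thmintro}[Theorem~\ref{th:groups}]\label{th:4}
There are diffeological vector spaces $G$ and $G'$, each containing the standard line $\R$ as a linear subspace with the sub-diffeology, such that $T_0(\R) \to T_0(G)$ is zero, and $T_0(\R) \to T_0(G')$ is injective but not an induction.
\end{thmintro}

Several ingredients come from elsewhere. Deriving a functor by taking homology over a category of models goes back to Andr\'e~\cite{An}, and Lemma~\ref{lem:pira} is a version of Pirashvili's vanishing lemma~\cite{Pi}. Our counterexamples start from the observation of \cite[Example~3.20]{CW1} that three lines through the origin of the plane have a three-dimensional tangent space. The tangent spaces of orbit spaces were computed by Cinzori (see~\cite{CiW}); here we need their first derived functor.

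\medskip

Section~\ref{s:background} fixes notation. In Section~\ref{s:les}, we define higher tangent spaces and prove Theorem~\ref{th:1}. Section~\ref{s:short} contains the vanishing results and Theorem~\ref{th:2}. In Section~\ref{s:kernel}, we study the kernel of $\io_*$ and prove Theorems~\ref{th:3} and~\ref{th:4}.

\subsection*{Conventions}
Subsets, quotients and products have their usual diffeologies. Maps and germs are smooth unless we call them functions. Manifolds are finite-dimensional unless they are called locally convex. Vector spaces are real unless stated otherwise, but an unadorned $\otimes$ is taken over $\Q$. The symbols $\pi, E, B, F, e, b, \io$ keep the meaning they have above.

\section{Background}\label{s:background}

This section collects the definitions that we use. We refer to~\cite{I} for the general theory of diffeological spaces.

\subsection{Diffeological bundles}

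A map $\pi : E \to B$ is a \dfn{diffeological bundle with fiber $F$} if its pullback along each plot is locally trivial with fiber $F$. For any subgroup $H$ of a diffeological group $G$, the map $G \to G/H$ is an example~\cite[8.15]{I}. The diffeomorphisms of $F$ form a diffeological group $\Diff(F)$, in which $g$ is a plot when both $g(u)x$ and $g(u)^{-1}x$ are smooth in $(u,x)$.

For a plot $p : (U,0) \to (B,b)$, we write a trivialization of $p^*E$ near $0$ as a family of diffeomorphisms $\Phi_p(u) : F \to \pi^{-1}(p(u))$. After composing with $\Phi_p(0)^{-1}$, we may assume that it is \dfn{normalized}, that is, $\Phi_p(0) = \id_F$.

\subsection{Germ spaces and tangent spaces}

Let $\cG$ be the category whose objects are the spaces $\R^n$, $n \geq 0$, and whose morphisms are the germs at $0$ of maps preserving $0$. A \dfn{germ space} is a presheaf of sets $X$ on $\cG$ such that $X(\R^0)$ is a point. A pointed diffeological space $(X,x)$ gives a germ space $\ul X$, where $\ul X(U)$ consists of the germs of plots $(U,0) \to (X,x)$. It depends only on a $D$-open neighbourhood of $x$. For $U \in \cG$, the presheaf $\ul U$ is representable.

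The category $\cG(X)$ has as objects the elements $p \in X(U_p)$ for $U_p \in \cG$. A morphism $f : p \to q$ is a germ $f : U_p \to U_q$ with $qf = p$. The \dfn{internal tangent space} is
\[
T(X) = \operatorname*{colim}_{p \in \cG(X)} T_0(U_p),
\]
and $p_*v$ denotes the class of $v \in T_0(U_p)$. For a pointed diffeological space, we write $\cG(X,x)$ and $T_x(X)$. This category is equivalent to the germ category of~\cite{CW2}.

The space $T(X)$ is spanned by the classes $[c] = c_*(\ddt)$ of curves $c \in X(\R)$. For $\kappa \in \R$ and $P \in X(\R^2)$, we have
\begin{equation}\label{eq:add}
[c(\kappa t)] = \kappa [c] \qquad\text{and}\qquad [P(t,t)] = [P(t,0)] + [P(0,t)].
\end{equation}
If a diffeological group acts on $X$, and $g$ and $h$ are curves through the identity, then taking $P(s,t) = g(s)h(t)x$ gives
\begin{equation}\label{eq:group}
[g(t)h(t)x] = [g(t)x] + [h(t)x].
\end{equation}
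In the same way, every tangent vector to a group-valued germ space is the class of a single curve.

\subsection{Diffeologies on tangent spaces}\label{ss:diffeologies}

A plot of \dfn{Hector's diffeology} on $T_x(X)$ is locally either constant or of the form $a \mapsto Tq(\alpha(a),\beta(a))$. Here $q : V \to X$ is a plot, $(\alpha,\beta)$ is a map to $TV$, and $q\alpha$ is constant at $x$. A plot of the \dfn{dvs diffeology} is locally a linear combination of such plots with smooth coefficients \cite[Remark~4.7]{CW1}.

\section{The long exact sequence}\label{s:les}

In this section, we define higher tangent spaces, prove Theorem~\ref{th:1} and compute the connecting map.

\subsection{Higher tangent spaces}

By a \dfn{module} we mean a presheaf $M$ of $\Q$-vector spaces on $\cG$. It is \dfn{reduced} if $M(\R^0) = 0$. Let $H_n(M) = \Tor_n^{\cG}(M,T_0)$ be the homology of the usual bar complex
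\[
C_n(M) = \bigoplus_{U_0 \to \cdots \to U_n} M(U_n) \otimes T_0(U_0).
\]
This is a complex of real vector spaces. It is exact in $M$ and commutes with direct sums and filtered colimits. For a $\Q$-vector space $A$ and $U \in \cG$, an extra degeneracy shows that
\begin{equation}\label{eq:rep}
H_*(A \otimes \Q[\ul U]) = A \otimes T_0(U), \quad\text{concentrated in degree } 0.
\end{equation}

\begin{de}
The \dfn{higher tangent spaces} of a germ space $X$ are $L_nT(X) = H_n(\Q[X])$. For a pointed diffeological space, we write $L_nT_x(X) = L_nT(\ul X)$.
\end{de}

We have $\Q[X] = \Q \oplus \wt X$, where $\wt X$ is the kernel of the augmentation. The module $\wt X$ is reduced, and $L_nT(X) = H_n(\wt X)$ by~\eqref{eq:rep}. We write $\wt U$ when $X = \ul U$.

In low degrees the complex $C_*(\Q[X])$ is easy to describe. The $1$-chains are sums of pairs $(f,v)$, with $f : p \to q$ in $\cG(X)$ and $v \in T_0(U_p)$. The boundary of $(f,v)$ is $(q,f_*v) - (p,v)$, so $L_0T = T$. A linear functional on $1$-chains which kills boundaries is a \dfn{cocycle}: a family of covectors $\lambda(f) \in T_0^*(U_p)$ such that
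\begin{equation}\label{eq:cocycle}
\lambda(gf) = \lambda(f) + f^*\lambda(g).
\end{equation}
In particular, $\lambda(\id) = 0$. By duality, $L_1T(X) = 0$ if and only if every cocycle is a \dfn{coboundary}, that is, has the form $\lambda(f) = f^*\eta(q) - \eta(p)$.

The two spectral sequences of the double complex $C_*(D_*)$ give the following facts.

\begin{lem}\label{lem:ss}\
\begin{enumerate}
\item If a map of resolutions of modules is an $H_*$-isomorphism in each degree, then so is the map of the modules being resolved.
\item Let $D$ be a non-negative chain complex of modules, with homology modules $h_k$. If $H_*(D_k) = 0 = H_*(h_k)$ for all $k > 0$, then $D_0 \to h_0$ is an $H_*$-isomorphism.
\end{enumerate}
\end{lem}

The next lemma is Pirashvili's~\cite{Pi}, adapted to $\cG$.

\begin{lem}\label{lem:pira}
Let $\Bbbk$ be $\Q$ or $\R$, and let $M$ and $M'$ be reduced presheaves of $\Bbbk$-vector spaces. Then $H_*(M \otimes_\Bbbk M') = 0$.
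\end{lem}

\begin{proof}
By the Yoneda lemma, a reduced presheaf is a quotient of a direct sum of presheaves $\Bbbk \otimes \wt U$, and the kernel is again reduced. Tensoring two of the resulting resolutions, we reduce to showing that $H_*(\Bbbk \otimes \wt U \otimes \wt V) = 0$. Now
\[
\Q[\ul{U \times V}] = \Q \oplus \wt U \oplus \wt V \oplus (\wt U \otimes \wt V).
\]
Since $T_0(U \times V) = T_0(U) \oplus T_0(V)$, equation~\eqref{eq:rep} shows that after tensoring with $\Bbbk$, the two middle summands account for all of the homology.
\end{proof}

The same decomposition of $\Q[X \times Y]$ now gives, for all germ spaces $X$ and $Y$,
\begin{equation}\label{eq:product}
L_nT(X \times Y) \cong L_nT(X) \oplus L_nT(Y).
\end{equation}

\subsection{The sequence of a bundle}

Let $\pi : E \to B$ be a map of germ spaces, with fiber $F$ over the basepoint. We call $\pi$ a \dfn{bundle} if for each $p \in B(U)$, the pullback $p^*E = \ul U \times_B E$ is isomorphic over $\ul U$ to $\ul U \times F$, by an isomorphism which is the identity on $F$. Normalized trivializations show that a diffeological bundle gives a bundle of germ spaces.

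\begin{thm}\label{th:les}
For every bundle of germ spaces, there is a natural long exact sequence
\[
\cdots \to L_nT(F) \to L_nT(E) \to L_nT(B) \xrightarrow{\ \partial\ } L_{n-1}T(F) \to \cdots \to T(E) \to T(B) \to 0.
\]
\end{thm}

\begin{proof}
The map $\Q[E] \to \Q[B]$ is surjective. Let $K$ be its kernel. It is enough to show that the inclusion $\wt F \to K$ is an $H_*$-isomorphism.

For a functor $p \mapsto M_p$ from $\cG(B)$ to modules, let $D(M_p)$ be the bar complex whose $n$th term is $\bigoplus_{p_0 \to \cdots \to p_n} M_{p_0}$. We claim that $D(\Q[p^*E])$ is a resolution of $\Q[E]$. An element of $(p^*E)(W)$ is an element $s \in E(W)$ together with a morphism $\pi s \to p$. So the value of the complex at $W$ is the direct sum, over $s \in E(W)$, of the chain complexes of the nerves of the categories $\pi s/\cG(B)$. Each of these categories has an initial object, which proves the claim.

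In the same way, $D(\Q[\ul{U_p}])$ is a resolution of $\Q[B]$. Therefore $D(K_p)$ is a resolution of $K$, where $K_p$ is the kernel of the surjection $\Q[p^*E] \to \Q[\ul{U_p}]$. Since $\cG(B)$ has an initial object, the complex $D(\wt F)$ of the constant functor is a resolution of $\wt F$.

The inclusions $F \to p^*E$ are natural in $p$, and so give a map $D(\wt F) \to D(K_p)$ covering $\wt F \to K$. A trivialization of $p^*E$ identifies $K_p$ with
\begin{equation}\label{eq:Kp}
\Q[\ul{U_p}] \otimes \wt F = \wt F \oplus (\wt{U_p} \otimes \wt F).
\end{equation}
By Lemma~\ref{lem:pira}, each $\wt F \to K_p$ is an $H_*$-isomorphism. Now apply Lemma~\ref{lem:ss}(1).
\end{proof}

For a diffeological bundle, choose a normalized trivialization $\Phi_p$ for each $p \in \cG(B,b)$. A morphism $f : p \to q$ then has a \dfn{transition map}
\[
g_f(u) = \Phi_q(f(u))^{-1}\Phi_p(u),
\]
which is the germ of a plot $(U_p,0) \to (\Diff(F),\id)$.

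\begin{prop}\label{pr:partial}
If $z = \sum_i (f_i,v_i)$ is a $1$-cycle, then $\partial z = \sum_i (g_{f_i}e)_* v_i$ in $T_e(F)$.
\end{prop}

\begin{proof}
Write $f_i : p_i \to q_i$ and $s_p(u) = \Phi_p(u)e$. Lift $(f_i,v_i)$ to the element $s_{q_i} \otimes v_i$ in the summand of $C_1(\Q[\ul E])$ indexed by $f_i$. Because $z$ is a cycle, the boundary of the lifted chain is
\[
\sum_i \big(s_{q_i} \otimes (f_i)_*v_i - s_{q_i}f_i \otimes v_i\big) = \sum_i (s_{p_i} - s_{q_i}f_i) \otimes v_i \in C_0(K).
\]
For $f : p \to q$, the element $s_p - s_qf$ is the image of $f \otimes (g_fe - e) \in K_q(U_p)$. Its component in the first summand of~\eqref{eq:Kp} is $g_fe - e$, and the second summand has no homology.
\end{proof}

\section{Short exact sequences}\label{s:short}

In this section, we show that $L_1T$ vanishes for the spaces in Theorem~\ref{th:2}. We then use families of plots to show that $\io_*$ is an induction.

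\subsection{Vanishing results}

\begin{prop}\label{pr:filtered}
If $(X,x)$ is filtered, then $L_nT_x(X) = 0$ for $n > 0$.
\end{prop}

\begin{proof}
The presheaf $\ul X$ is the colimit of the $\ul{U_p}$ over $\cG(X,x)$. This colimit is filtered, so the claim follows from~\eqref{eq:rep}.
\end{proof}

The next two lemmas reduce our other computations to commutative algebra.

\begin{lem}\label{lem:monoid}
Let $A$ be a germ space with values in cancellative commutative monoids, and let $A^{gp}$ be its group completion. Then $L_nT(A) \cong H_n(A^{gp} \otimes_\Z \Q)$, naturally in $A$.
\end{lem}

\begin{proof}
The positive part of the normalized bar complex of the monoids $A(U)$, shifted down by one, is a complex of modules with $D_k \cong \wt A^{\otimes (k+1)}$. Such a monoid has the same homology as its group completion \cite[X.4]{CE}, and the rational homology of an abelian group is the exterior algebra on its rationalization \cite[V.6.4]{Br}. Hence $h_k \cong \Lambda^{k+1}(A^{gp} \otimes_\Z \Q)$. An exterior power is a natural summand of a tensor power, so Lemmas~\ref{lem:pira} and~\ref{lem:ss}(2) apply.
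\end{proof}

Let $\cO(U)$ be the algebra of germs at $0$ of maps $U \to \R$, and let $\fm(U)$ be its maximal ideal.

\begin{lem}\label{lem:O}
Let $M$ be a reduced presheaf of $\cO$-modules such that $H_*(\Tor_k^{\cO}(\R,M)) = 0$ for all $k > 0$. Then $M \to M/\fm M$ is an $H_*$-isomorphism.
\end{lem}

\begin{proof}
The normalized bar complex $D_k = \fm^{\otimes_\R k} \otimes_\R M$ has homology $\Tor^{\cO}_k(\R,M)$. Apply Lemmas~\ref{lem:pira} and~\ref{lem:ss}(2).
\end{proof}

We give a Hausdorff locally convex space $V$ the diffeology whose plots are the functions with continuous partial derivatives of all orders. A \dfn{locally convex manifold} is a diffeological space which is locally diffeomorphic to $D$-open subsets of such spaces. This includes Banach, Fr\'echet and convenient manifolds.

Hadamard's lemma holds in $V$: if $f(u,t)$ is a germ of a plot with $f(u,0) = 0$, then $f = th$ for a unique germ of a plot $h$. Indeed, $h(u,t) = \int_0^1 (\partial_t f)(u,st)\,ds$ is smooth as a map to the completion of $V$. Its derivatives lie in $V$, by the Leibniz rule when $t \neq 0$, and because they are multiples of derivatives of $f$ when $t = 0$.

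\begin{prop}\label{pr:lcs}
For a Hausdorff locally convex space $V$, we have $L_nT_0(V) = 0$ for $n > 0$, and $[c] \mapsto c'(0)$ is an isomorphism $T_0(V) \cong V$.
\end{prop}

\begin{proof}
Let $\cO_V(U)$ consist of all germs at $0$ of plots $U \to V$, and set
\[
M = \cO_V/(\cO \otimes_\R V) \cong \ul V/(\fm \otimes_\R V).
\]
This is a reduced presheaf of $\cO$-modules. By Hadamard's lemma, the coordinates of $U$ form a regular sequence on $\cO(U)$ which generates $\fm(U)$. They are also a regular sequence on both $\cO_V(U)$ and $\cO(U) \otimes_\R V$, with quotient $V$ in each case. The Koszul complex therefore shows that $\Tor_k^{\cO}(\R,M) = 0$ for all $k \geq 0$. By Lemma~\ref{lem:O}, $H_*(M) = 0$.

Now $\fm \otimes_\R V$ is the filtered colimit of the modules $\ul W$, for finite-dimensional subspaces $W \subseteq V$. Using Lemma~\ref{lem:monoid} for $V$ and for each $W$, we find that $\operatorname{colim}_W L_nT_0(W) \to L_nT_0(V)$ is an isomorphism. The result follows from~\eqref{eq:rep}.
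\end{proof}

\begin{prop}\label{pr:half}
For the subspace $[0,\infty)$ of $\R$, we have $L_nT_0([0,\infty)) = 0$ for all $n$.
\end{prop}

\begin{proof}
The germ space is the additive monoid of non-negative elements of $\fm$. These lie in $\fm^2$. Every $f \in \fm^2$ is a difference $(f + C|u|^2) - C|u|^2$ of two of them, for $C$ large. So the group completion is $\fm^2$, and by Lemma~\ref{lem:monoid} we must show that $H_*(\fm^2) = 0$.

By the Koszul resolution, the algebra $\Tor^{\cO}_*(\R,\R)$ is the exterior algebra on $\fm/\fm^2$. Hence there are natural isomorphisms
\[
\Tor_k^{\cO}(\R,\fm) \cong \Tor_{k+1}^{\cO}(\R,\R) \cong \Lambda_\R^{k+1}(\fm/\fm^2).
\]
By Lemmas~\ref{lem:pira} and~\ref{lem:O}, $\fm \to \fm/\fm^2$ is an $H_*$-isomorphism, as required.
\end{proof}

By the slice theorem, the orbit space of a proper Lie group action is locally diffeomorphic to $(V/K,[0])$, where $V$ is a finite-dimensional orthogonal representation of a compact Lie group $K$ \cite[Proposition~3.18]{CiW}.

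\begin{prop}\label{pr:orbit}
For $V$ and $K$ as above, $L_1T_{[0]}(V/K) = 0$.
\end{prop}

\begin{proof}
Let $\lambda$ be a cocycle, and regard the quotient map $\rho : V \to V/K$ as an object of the germ category. Each $\gamma \in K$ is an endomorphism of $\rho$. By~\eqref{eq:cocycle}, $\xi \cdot \gamma = \gamma^*\xi + \lambda(\gamma)$ defines an action of the abstract group $K$ on $V^*$ by affine isometries. We first show that this action has a fixed point.

If $\gamma v = v$, then applying~\eqref{eq:cocycle} to $\gamma$ and the curve $t \mapsto tv$ gives $\lambda(\gamma)(v) = 0$. Thus $\lambda(\gamma)$ is in the image of $\gamma^* - 1$, and so each $\gamma$ has a fixed point.

Let $S \subseteq K$ be a torus with topological generator $\gamma$. The fixed set of $\gamma$ is an affine subspace parallel to $(V^*)^S$, and $S$ acts on it by translations. These translations are trivial, since an isometry with a fixed point has bounded orbits. So $S$ has a fixed point, and $\lambda$ is bounded on $S$.

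The closures of the one-parameter subgroups given by a basis of the Lie algebra are tori whose product contains a neighbourhood of the identity. Finitely many translates of this product cover $K$. Since $|\lambda(\gamma\gamma')| \leq |\lambda(\gamma)| + |\lambda(\gamma')|$, it follows that $\lambda$ is bounded on $K$. So the orbit of $0$ is bounded, and its circumcenter is fixed. After adding a coboundary, we may therefore assume that $\lambda(\gamma) = 0$ for all $\gamma \in K$.

Next, we claim that $\lambda(\alpha) = \lambda(\beta)$ for any two morphisms $\alpha, \beta : p \to \rho$. By~\eqref{eq:cocycle}, the difference $\lambda(\alpha) - \lambda(\beta)$ is compatible with precomposition, so we may assume that $p$ is a curve. Write $\alpha(t) = t\,a_1(t)$ and $\beta(t) = t\,a_2(t)$. Then $a_1(t)$ and $a_2(t)$ lie in the same orbit for $t \neq 0$, and by compactness also for $t = 0$. So $\hat\alpha(s,t) = s\,a_1(t)$ and $\hat\beta(s,t) = s\,a_2(t)$ are morphisms from a common plot to $\rho$. They agree on the axis $s = 0$, and they differ by an element of $K$ on the axis $t = 0$. Hence the covector $\lambda(\hat\alpha) - \lambda(\hat\beta)$ vanishes on both axes, and so is zero. Restricting to the diagonal proves the claim.

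Every $p$ has a morphism $\alpha$ to $\rho$, so we can define $\eta(p) = -\lambda(\alpha)$. Then~\eqref{eq:cocycle} gives $\lambda(f) = f^*\eta(q) - \eta(p)$ for every $f : p \to q$.
\end{proof}

\subsection{Families of tangent vectors}

For a pointed diffeological space $(X,x)$ and $m \geq 0$, define a germ space $X^{[m]}$ as follows. An element of $X^{[m]}(U)$ is a germ at $(0,0)$ of a plot $q : \R^m \times U \to X$ with $q(a,0) = x$ for all $a$. There is a linear function
\[
\ev : T(X^{[m]}) \to \{\text{germs at $0$ of functions } \R^m \to T_x(X)\}, \qquad \ev(q_*v)(a) = q(a,-)_*v .
\]

The image of $\ev$ is exactly the set of germs of plots of the dvs diffeology. Indeed, $\ev(q_*v)$ is a plot of the form given in Subsection~\ref{ss:diffeologies}. Conversely, $Tq(\alpha,\beta)$ is obtained by applying $\ev$ to the class of the curve $q(\alpha(a) + t\beta(a))$. Smooth coefficients can be absorbed into $\beta$, and constant plots are sums of plots of this form.

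We say that $(X,x)$ is \dfn{tame} if $\ev$ is injective for all $m$.

\begin{lem}\label{lem:tame}
The pointed spaces in Propositions~\ref{pr:filtered}, \ref{pr:lcs}, \ref{pr:half} and~\ref{pr:orbit} are tame, and a finite product of tame spaces is tame.
\end{lem}

\begin{proof}
The claim about products follows from~\eqref{eq:product}.

Let $V$ be locally convex. Each element of $T(V^{[m]})$ is the class of one curve $q = t\,h(a,t)$. Applying~\eqref{eq:add} to $s\,h(a,t)$ gives $[q] = [t\,h(a,0)]$, while $\ev[q] = h(-,0)$. So $V$ is tame, and $T(V^{[m]}) \cong \cO_V(\R^m)$.

A curve in $[0,\infty)^{[m]}$ has the form $q = t^2h(a,t)$ with $h \geq 0$. Applying~\eqref{eq:add} to $s^2h(a,t)$ gives $[q] = [t^2h(a,0)]$. This is zero, since the last curve is even in $t$.

Since plots of $V/K$ lift locally to $V$, the map $\cO(\R^m) \otimes_\R V \cong T(V^{[m]}) \to T((V/K)^{[m]})$ is surjective. It is $K$-invariant, so its restriction to $\cO(\R^m) \otimes_\R V^K$ is also surjective. The orthogonal projection $V \to V^K$ descends to $V/K$, so the composite of this restriction with $\ev$ is injective. Thus $V/K$ is tame.

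Finally, let $(X,x)$ be filtered, and let $\xi = \sum_i [q_i] \in T(X^{[m]})$. We can view each $q_i(a,t)$ as an object of $\cG(X,x)$, and $a \mapsto (a,0)$ and $a \mapsto 0$ as two morphisms to it from the constant plot. So there are an object $p$ and morphisms $h_i : q_i \to p$ with $h_i(a,0) = 0$. Then $\xi = p_*\xi'$, where $\xi' = \sum_i [h_i] \in T(U_p^{[m]})$. If $\ev(\xi) = 0$, then $\ev(\xi')$ takes values in the kernel of $T_0(U_p) \to T_x(X)$. This kernel is finite-dimensional and the colimit is filtered, so some morphism $g : p \to p'$ kills it. As $U_{p'}$ is tame, $g_*\xi' = 0$, and hence $\xi = p'_*g_*\xi' = 0$.
\end{proof}

\begin{thm}\label{th:short}
Let $\pi : E \to B$ be a diffeological bundle. If $L_1T_b(B) = 0$ and $(B,b)$ is tame, then
\[
0 \to T_e(F) \xrightarrow{\ \io_*\ } T_e(E) \xrightarrow{\ \pi_*\ } T_b(B) \to 0
\]
is exact, and for the dvs diffeologies, $\io_*$ is an induction and $\pi_*$ is a subduction. The hypotheses hold for each of the bases in Theorem~\ref{th:2}.
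\end{thm}

\begin{proof}
Exactness follows from Theorem~\ref{th:les}. For $p \in B^{[m]}(U)$, choose a trivialization $\Phi(a,u)$ of $E$ along $p$. Composing with $\Phi(a,0)^{-1}$, we may assume that $\Phi(a,0) = \id_F$ for all $a$. This shows that $E^{[m]} \to B^{[m]}$ is a bundle of germ spaces with fiber $F^{[m]}$. So
\[
T(F^{[m]}) \to T(E^{[m]}) \to T(B^{[m]}) \to 0
\]
is exact. Surjectivity on the right shows that $\pi_*$ is a subduction, as was already proved in~\cite{CW2}.

Suppose that a germ of a plot $\ev(\xi)$ of $T_e(E)$ lands in the image of $\io_*$. Then $\ev(\pi_*\xi) = 0$, and so $\pi_*\xi = 0$ by tameness. Hence $\xi = \io_*\xi'$ for some $\xi'$, and $\ev(\xi) = \io_* \circ \ev(\xi')$. Thus $\io_*$ is an induction.

A manifold with corners is locally a product of lines and half-lines. So the last sentence follows from the four vanishing results, Lemma~\ref{lem:tame} and~\eqref{eq:product}.
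\end{proof}

\begin{rem}
When $(B,b)$ is filtered, $\io_*$ is also an induction for Hector's diffeology. A non-constant germ of a plot of $T_e(E)$ is then $\ev[q]$ for a single curve $q$. If it lands in $\ker\pi_*$, the proof of Lemma~\ref{lem:tame} gives $\pi q = ph$ with $h(a,0) = 0$ and $\partial_t h(a,0) = 0$. Writing $q = \Phi_p(h)\sigma$ with $\sigma \in F^{[m]}(\R)$, we get $\ev[q] = \io_* \circ \ev[\sigma]$ from~\eqref{eq:add}.
\end{rem}

We have not determined whether $\io_*$ must be injective when only $(E,e)$ is assumed to be filtered.

\section{The kernel of $\io_*$}\label{s:kernel}

In this section, we determine how large the kernel of $\io_*$ can be, first for a fixed base and then for a fixed fiber. We finish with the examples involving groups.

\subsection{Bundles with a given base}

Some classes in $L_1T_b(B)$ are invisible to every bundle, because a transition map is determined by its values at points. The following definition describes them.

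\begin{de}\label{de:cancel}
A \dfn{letter} is a pair $(p,u)$ with $p \in \cG(B,b)$ and $u \in U_p$. A \dfn{cancelling family} is a finite sequence of diagrams $p_i \xleftarrow{\alpha_i} c_i \xrightarrow{\beta_i} q_i$ in $\cG(B,b)$, with each $c_i$ a curve, such that for every $t$ near $0$,
\[
\prod_i (p_i,\alpha_i(t))^{-1}\,(q_i,\beta_i(t)) = 1
\]
in the free group on the letters. Its \dfn{chain} is $\sum_i \big((\alpha_i,\ddt) - (\beta_i,\ddt)\big)$. We write $N_b(B)$ for the subspace of $L_1T_b(B)$ spanned by the classes of these chains.
\end{de}

Each such chain is a cycle. To see this, choose non-zero $t_j \to 0$ for which the reduction of the word always pairs off the same positions. If $\alpha_i$ is paired with $\beta_{i'}$, then $p_i = q_{i'}$ and $\alpha_i(t_j) = \beta_{i'}(t_j)$ for all $j$, so $\alpha_i'(0) = \beta_{i'}'(0)$. Hence the boundary $\sum_i \big((p_i,\alpha_i'(0)) - (q_i,\beta_i'(0))\big)$ vanishes.

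\begin{thm}\label{th:base}
For every diffeological bundle over $B$, we have $N_b(B) \subseteq \ker\partial$. There is a principal bundle over $B$ for which $N_b(B) = \ker\partial$.
\end{thm}

Since $\ker\io_*$ is the image of $\partial$, this proves Theorem~\ref{th:3}(1). The structure group below is a diffeological version of the universal group of a groupoid~\cite{Hi}.

\begin{proof}
Let $z$ be the chain of a cancelling family. By Proposition~\ref{pr:partial} and~\eqref{eq:group}, $\partial z = [g(t)e]$, where
\[
g(t) = \prod_i g_{\alpha_i}(t)\,g_{\beta_i}(t)^{-1} = \prod_i \Phi_{p_i}(\alpha_i(t))^{-1}\,\Phi_{q_i}(\beta_i(t)).
\]
Choose a bijection $\kappa_y : \pi^{-1}(y) \to F$ for each $y \in B$. Sending each letter $(p,u)$ that occurs to $\kappa_{p(u)}\Phi_p(u)$ defines a homomorphism from the free group on these letters to the permutations of $F$. It takes the word in Definition~\ref{de:cancel} to $g(t)$. So $g(t) = \id$ and $\partial z = 0$.

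We now construct the principal bundle. Let $\cN$ be the disjoint union of the domains of all plots of $B$, with its natural map $\nu : \cN \to B$. In the free group on the set $\cN$, let $\Gamma$ be the subgroup generated by the elements $n^{-1}n'$ with $\nu n = \nu n'$. It is a diffeological group, with plots the functions locally of the form
\begin{equation}\label{eq:word}
w = \prod_i n_i^{-1}n_i', \qquad n_i, n_i' \text{ plots of } \cN, \quad \nu n_i = \nu n_i'.
\end{equation}
Let $E = \cN\cdot\Gamma$, a subset of the free group, with the quotient diffeology from $\cN \times \Gamma$. Set $\pi(n\gamma) = \nu n$. This is well defined, since $\Gamma$ maps trivially to the free group on $B$.

Each plot $p : U \to B$ has a tautological lift $n_p$ to $\cN$, and $(u,\gamma) \mapsto (u,n_p(u)\gamma)$ is a smooth bijection $U \times \Gamma \to p^*E$. Its inverse is smooth. Indeed, a plot of $p^*E$ is locally of the form $(f,n\gamma)$ with $\nu n = pf$, and then $(n_pf)^{-1}n\gamma$ is a plot of $\Gamma$. So $\pi$ is a principal $\Gamma$-bundle. Take $e \in \cN$ over $b$, and identify $F = e\Gamma$ with $\Gamma$.

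Let $z$ be a cycle whose class is not in $N_b(B)$. Choose a cocycle $\lambda$ which vanishes on the chains of all cancelling families and has $\lambda(z) \neq 0$. We will construct a linear functional $\mu$ on $T_1(\Gamma)$ with $\mu(\partial z) = \lambda(z)$.

Let $n : U \to \cN$ be a germ at $0$ with $\nu n(0) = b$. It is given by a map $h$ into the domain of some plot $P$. Write $\bar n$ for the morphism $h - h(0)$ in $\cG(B,b)$ from $\nu n$ to $P(h(0) + {-})$. For a pointed germ $w : U \to \Gamma$ expressed as in~\eqref{eq:word}, set
\[
\mu(w) = \sum_{\{i \,\mid\, \nu n_i(0) = b\}} \big(\lambda(\bar n_i) - \lambda(\bar n_i')\big) \in T_0^*(U).
\]
By~\eqref{eq:cocycle}, precomposing the expression with a germ $f$ replaces $\mu(w)$ by $f^*\mu(w)$.

We check that $\mu(w)$ does not depend on the expression. By concatenating one expression with the inverse of another, it suffices to show that $\mu(w) = 0$ when $w$ is constant at $1$. We may also assume that $U = \R$. Since $\cN$ is Hausdorff, for small $t$, two of the curves $n_i, n_i'$ can agree at $t$ only if they agree at $0$. So the following substitution is well defined on the generators occurring in $w(t)$: replace $n(t)$ by $1$ if $\nu n(0) \neq b$, and otherwise by the letter consisting of the target of $\bar n$ and the point $\bar n(t)$. A substitution takes a trivial word to a trivial word. Hence the pairs $(\bar n_i,\bar n_i')$ with $\nu n_i(0) = b$ form a cancelling family, and $\mu(w) = 0$.

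Therefore $w_*v \mapsto \mu(w)(v)$ is a linear functional on $T_1(\Gamma)$. Choose a plot representing each $p \in \cG(B,b)$, and let $\Phi_p(u)$ be left multiplication by $n_p(u)n_p(0)^{-1}$. For $f : p \to q$, the plot $g_fe$ corresponds to
\[
u \longmapsto \big(e^{-1}n_q(0)\big)\big(n_q(f(u))^{-1}n_p(u)\big)\big(n_p(0)^{-1}e\big) \in \Gamma.
\]
The constant factors are pulled back from $\R^0$, so they contribute nothing to $\mu$. The middle factor contributes $\lambda(f) - \lambda(\id) = \lambda(f)$. By Proposition~\ref{pr:partial}, $\mu(\partial z) = \lambda(z) \neq 0$.
\end{proof}

\begin{ex}
The subspace $N_b(B)$ can be non-zero. Let $\phi(x) = e^{-1/x^2}$, with $\phi(0) = 0$. Glue two planes $p_0$ and $p_1$ along the union $Y'$ of the $x$-axis and the graph of $\phi$, and let $b$ be the origin. For $i,j \in \{0,1\}$, consider the curve in $Y'$ which is $(t,i\phi(t))$ for $t \leq 0$ and $(t,j\phi(t))$ for $t \geq 0$. It has morphisms $\alpha_{ij}$ to $p_0$ and $\beta_{ij}$ to $p_1$, and
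\[
(\alpha_{00},\beta_{00}),\quad (\beta_{01},\alpha_{01}),\quad (\alpha_{11},\beta_{11}),\quad (\beta_{10},\alpha_{10})
\]
is a cancelling family.

Set $\omega(p) = d(xp)_0$ if the germ $p$ lands in the graph of $\phi$, and $\omega(p) = 0$ otherwise. If $q$ lands in $Y'$, then $f^*\omega(q) = \omega(qf)$. This is because, when $d(xqf)_0 \neq 0$, the germ $f$ meets both of the connected sets $\{xq > 0\}$ and $\{xq < 0\}$, on each of which $q$ stays in one branch. For each $p$, choose the index $s(p) \in \{0,1\}$ of a plane to which $p$ lifts. Then $\lambda(f : p \to q) = (s(q) - s(p))\,\omega(p)$ is a cocycle, and its value on the chain of our family is $-1$.
\end{ex}

\subsection{Bundles with a given fiber}

Let $Y \subseteq \R^2$ be the union of the lines $L_1 = \{y = 0\}$, $L_2 = \{x = 0\}$ and $L_3 = \{x = y\}$. Define a function $r : Y \to \R$ by $r = 0$ on $L_1 \cup L_2$ and $r(t,t) = t$. Let $\R[\R^2]$ be the vector space with basis $\{\delta_z \mid z \in \R^2\}$, and extend $r$ linearly to the subspace $\R[Y]$ spanned by the $\delta_z$ with $z \in Y$. The remaining examples all rest on the following lemma.

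\begin{lem}\label{lem:lines}
Let $a_i : U \to \R$ and $f_i = (x_i,y_i) : U \to \R^2$ be smooth, for $i = 1,\ldots,k$ and $U$ open in some $\R^n$. Suppose that $w(u) = \sum_i a_i(u)\,\delta_{f_i(u)}$ lies in $\R[Y]$ for every $u$. Then $r \circ w$ is smooth. In particular, $r : Y \to \R$ is smooth.
\end{lem}

\begin{proof}
A \dfn{pattern} $\sigma$ is a partition of $\{1,\ldots,k\}$ in which each block has a label in $\{0,1,2,3\}$. Let $A_\sigma$ be the closed set of those $u$ such that:
\begin{itemize}
\item the points $f_i(u)$ agree for all $i$ in a block;
\item for a block with label $0$, the $a_i(u)$ sum to zero over the block;
\item for a block with label $j > 0$, the common point lies on $L_j$.
\end{itemize}
These finitely many closed sets cover $U$. Their boundaries are nowhere dense, so the closures $Z_\sigma$ of their interiors also cover $U$. On $Z_\sigma$, the function $r \circ w$ agrees with the smooth function $g_\sigma = \sum a_ix_i$, where the sum is over the indices with label $3$.

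Let $u \in Z_\sigma$, and use hats for Taylor series at $u$. The equations defining $A_\sigma$ hold for these series. We claim that
\[
\hat g_\sigma = \sum_{\{i \,\mid\, \hat x_i = \hat y_i\}} \hat a_i\hat x_i .
\]
Each block is either contained in the index set on the right or disjoint from it. The blocks with label $3$ are contained in it. A block with label $0$ contributes zero, since its $\hat a_i$ sum to zero. If a block with label $1$ or $2$ occurs, then $\hat x_i = \hat y_i = 0$ on it, so it also contributes zero. This proves the claim, and shows that $\hat g_\sigma$ is the same for all $\sigma$ with $u \in Z_\sigma$.

So for each multi-index $I$ there is a continuous function $g^I$ on $U$ which agrees with $\partial^I g_\sigma$ on each $Z_\sigma$. Every point sufficiently close to $u$ lies in some $Z_\sigma$ containing $u$. Taylor's formula for these finitely many $g_\sigma$ shows that $g^I$ is differentiable at $u$, with $j$th partial derivative $g^{I + e_j}(u)$. Thus $r \circ w = g^0$ is smooth.
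\end{proof}

Let $A_e(F)$ be the image of the map $T_{\id}(\Diff(F)) \to T_e(F)$ induced by evaluation at $e$. It consists of the classes $[\phi(t)e]$, for plots $\phi : (\R,0) \to (\Diff(F),\id)$. When $F$ is a manifold or a diffeological group, it is all of $T_e(F)$.

\begin{thm}\label{th:fiber}
Let $(F,e)$ be a pointed diffeological space. A subspace $K \subseteq T_e(F)$ is the kernel of $\io_*$ for some diffeological bundle with fiber $F$ if and only if $K \subseteq A_e(F)$.
\end{thm}

\begin{proof}
The kernel is contained in $A_e(F)$ by Theorem~\ref{th:les} and Proposition~\ref{pr:partial}.

Conversely, let $K \subseteq A_e(F)$. Let $J$ be the discrete set of pointed plots $\phi : \R \to \Diff(F)$ with $[\phi(t)e] \in K$, and write $1 \in J$ for the constant plot. Form quotients $B$ of $J \times \R^2$ and $E$ of $J \times \R^2 \times F$ by identifying, for $z \in Y$,
\[
(\phi,z) \sim (1,z) \qquad\text{and}\qquad (\phi,z,x) \sim (1,z,\phi(r(z))x).
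\]
We use angle brackets for equivalence classes, and take $b = \langle 1,0\rangle$. The fiber of the projection $E \to B$ over $b$ is identified with $F$ by $x \mapsto \langle 1,0,x \rangle$.

A plot $p$ of $B$ is locally of the form $\langle\phi,h\rangle$. Then $\Phi_p(u)x = \langle\phi,h(u),x\rangle$ gives a smooth bijection $U_p \times F \to p^*E$. A plot of $p^*E$ is locally of the form $(f,\langle\psi,hf,x\rangle)$, where either $\psi = \phi$ or $hf$ lands in $Y$. Its $F$-coordinate is $x$ in the first case and $\phi(rhf)^{-1}\psi(rhf)x$ in the second. Both are smooth, by Lemma~\ref{lem:lines}. So $E \to B$ is a diffeological bundle.

For pointed plots, these trivializations are normalized. Each transition map is either the identity or of the form $\psi(rh)^{-1}\phi(rh)$, with $h$ landing in $Y$. By Proposition~\ref{pr:partial} and~\eqref{eq:group}, $\ker\io_* \subseteq K$.

For the other inclusion, let $\phi \in J$. The plots $P(z) = \langle\phi,z,e\rangle$ and $P_1(z) = \langle 1,z,e\rangle$ agree on both axes, so $[P(t,t)] = [P_1(t,t)]$ by~\eqref{eq:add}. But $P(t,t) = \langle 1,(t,t),\phi(t)e\rangle$, so~\eqref{eq:add} also gives
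\[
[P(t,t)] = [P_1(t,t)] + \io_*[\phi(t)e].
\]
Hence $\io_*[\phi(t)e] = 0$.
\end{proof}

\subsection{Subgroups}

We end by showing that the same phenomena occur for bundles $G \to G/W$ in which $G$ is a diffeological vector space. Recall from Proposition~\ref{pr:lcs} that $T_0(W) = W$ when $W$ is locally convex.

\begin{thm}\label{th:groups}\
\begin{enumerate}
\item Let $W$ be a Hausdorff locally convex space, and let $K \subseteq W$ be any linear subspace. There is a diffeological vector space $G$, containing $W$ as a linear subspace with the sub-diffeology, such that the kernel of $T_0(W) \to T_0(G)$ is $K$.
\item There is a diffeological vector space $G'$, containing $\R$ as a linear subspace with the sub-diffeology, such that $T_0(\R) \to T_0(G')$ is injective but is not an induction, either for Hector's diffeology or for the dvs diffeology.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the case $W = K = \R$. Give $\R[\R^2]$ the diffeology of the free diffeological vector space~\cite{Wu}, whose plots are locally of the form $\sum_i a_i\delta_{f_i}$ with $a_i$ and $f_i$ smooth. Let $Z$ be its quotient by the kernel of $r : \R[Y] \to \R$, and let $\epsilon \neq 0$ be the class of $\delta_{(1,1)}$. The class of any $w \in \R[Y]$ is $r(w)\epsilon$. A plot of $Z$ which lands in $\R\epsilon$ lifts locally to a plot of $\R[\R^2]$ which lands in $\R[Y]$. So by Lemma~\ref{lem:lines}, the sub-diffeology on $\R\epsilon$ is the standard one.

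The plot $P : \R^2 \to Z$ sending $z$ to the class of $\delta_z$ satisfies $P(t,0) = P(0,t) = 0$ and $P(t,t) = t\epsilon$. By~\eqref{eq:add}, $[t\epsilon] = 0$ in $T_0(Z)$.

For the general case of (1), choose a basis $(k_j)_{j \in J}$ of $K$. Let $S = W \oplus \bigoplus_J Z$, where the plots are locally plots of a finite product of the summands. Let $\epsilon_j$ be the copy of $\epsilon$ in the $j$th summand, let $R$ be the span of the elements $k_j - \epsilon_j$, and set $G = S/R$.

The map $W \to G$ is injective. A plot of $G$ landing in $W$ lifts locally to a finite sum $w + \sum_j t_j\epsilon_j$, with $w$ a plot of $W$ and each $t_j$ smooth. It is therefore equal to the plot $w + \sum_j t_jk_j$ of $W$. So $W \to G$ is an induction.

Since $W$ is a retract of $S$, the space $T_0(W) = W$ injects into $T_0(S)$. A pointed curve in $R$ is locally a finite sum $\sum_j t_j(k_j - \epsilon_j)$ with smooth coefficients. As $[t\epsilon_j] = 0$, its class in $T_0(S)$ is $\sum_j t_j'(0)k_j$. So the image of $T_0(R)$ is $K$. By exactness for the bundle $S \to G$, this image is the kernel of $T_0(S) \to T_0(G)$, which proves (1).

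For (2), consider the curve $v(a) = (1,a,a^2,\ldots)$ in $\R^{\N}$. Its values are linearly independent, so there is a linear function $\ell : \R^{\N} \to \R$ with $\ell(v(a)) = |a|$ for all $a$. Let $G'$ be obtained by applying (1) to
\[
W = \R \times \R^{\N} \qquad\text{and}\qquad K = \{(-\ell(w),w) \mid w \in \R^{\N}\},
\]
and let $\io : \R \to G'$ be the inclusion of $\R \times 0$. Since $K \cap (\R \times 0) = 0$, the map $\io_*$ is injective.

The function sending $a$ to the class of the curve $t \mapsto (0,t\,v(a))$ is a plot of $T_0(G')$ for Hector's diffeology, and hence for the dvs diffeology. Since $(0,v(a)) \equiv (|a|,0)$ modulo $K$, this plot is $a \mapsto \io_*(|a|)$. Both diffeologies on $T_0(\R) = \R$ are standard, and $a \mapsto |a|$ is not smooth. So $\io_*$ is not an induction.
\end{proof}

\end{document}
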